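# The Approximability of Maximum-Likelihood Polytrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta (1999) showed that the Chow–Liu tree approximates the maximum-likelihood polytree within a factor $1+\frac12\log n$, and asked whether other algorithms can do better. We determine the approximability of this problem up to constant factors. The worst-case ratio of Chow–Liu is exactly 2 for binary variables and exactly $k$ against polytrees of in-degree $k$. It is $(1+o(1))\log n/\log\log n$ for $n$ variables, and $(1+o(1))\log\log q/\log\log\log q$ for alphabets of size $q$. Under standard complexity assumptions, no polynomial-time algorithm improves any of the last three bounds by more than a constant factor. (For the bound in $n$, the input is an entropy oracle.)

## 1. Introduction

Logarithms are base 2. Let $X=(X_v)_{v\in V}$ be $n$ jointly distributed random variables, each taking at most $q$ values, where $q\ge2$. A *polytree* on $V$ is an orientation of a forest. Its cost is the negative log-likelihood per sample,
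$$\operatorname{cost}(G)=\sum_{v}H(X_v\mid X_{\mathrm{pa}(v)}),$$
where $\mathrm{pa}(v)$ is the set of parents of $v$.

Problem PT asks for a polytree of minimum cost $\mathrm{OPT}$. Problem PT($k$) restricts in-degrees to at most $k$ and has optimum $\mathrm{OPT}_k$. Unless stated otherwise, the input is a table with $N$ rows and $X$ is a uniformly random row, so $q\le N$.

A polytree of in-degree at most one is a *branching*. The best branching has cost $\mathrm{CL}=\mathrm{OPT}_1$ and is found by one maximum spanning tree computation [CL68].

### Previous results

Put $U=\max_vH(X_v)$ and $L=\min_vH(X_v)$. Dasgupta [Das99] proved
$$\mathrm{CL}/\mathrm{OPT}\le\min\left\{1+\tfrac12\log n,\ \ 1+U/L,\ \ \tfrac72+\tfrac12\log(U/L)\right\}.$$
He also proved that PT(2) is NP-hard to approximate within some constant greater than 1. He left two questions.

- Can an algorithm that uses several parents per node, for example one based on linear programming, achieve a better guarantee (his §4)?
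- Does hardness of approximation persist without the degree constraint (end of his §3)?

To my knowledge these bounds have not been improved. Later work treats parameterized algorithms [GKM21] and learning with a known skeleton [CYBC24]. Harviainen, Sommer and Sorge [HSS26] give a $(k+1)$-approximation, and lower bounds, for *maximizing* a sum of arbitrary local scores. Ratios for that objective do not transfer to the cost above.

### New results

Write $\Lambda(x)=\log x/\log\log x$.

**Theorem 1.** For every distribution:

- **(a)** If all variables are binary, then $\mathrm{CL}\le2\,\mathrm{OPT}$.
- **(b)** $\mathrm{CL}\le k\,\mathrm{OPT}_k$ for every $k\ge2$.
- **(c)** For every integer $t\ge2$,
$$\mathrm{CL}\le\Big(t+\min\big\{\log_{t+1}n,\ \ 2+\log_{t+1}(U/L),\ \ 21+\log_{t+1}\log q\big\}\Big)\mathrm{OPT}.$$

The constants 2 and $k$ are best possible. For each of the parameters $n$, $U/L$ and $\log q$, the worst ratio $\mathrm{CL}/\mathrm{OPT}$ over instances with parameter at most $x$ is $(1+o(1))\Lambda(x)$.

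In particular, on a table with $N$ rows the ratio is $O(\log\log N/\log\log\log N)$, however many variables there are.

**Theorem 2.** There is a constant $c_0>0$ such that:

- **(a)** For every sufficiently large fixed $k$, it is NP-hard to approximate PT($k$) within $c_0k$.
- **(b)** It is NP-hard to approximate PT within any constant.
- **(c)** Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}m})$, no polynomial-time algorithm approximates PT within $c_0\Lambda(\log N)$ for all large $N$, or within $c_0\Lambda(\log q)$ for all large $q$.
- **(d)** Suppose the input is an oracle for joint entropies. Unless $\mathrm{NP}\subseteq\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{m^\varepsilon})$, no $\operatorname{poly}(n)$-time algorithm approximates PT within $o(\Lambda(n))$.

So the answer to Dasgupta's first question is no, up to constant factors, and the answer to the second is yes.

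**A correction.** Theorem 1 contradicts a remark in [Das99, §2.3] that the $\log(U/L)$ bound is tight. The example there is a binary tree with independent rare bits as sources, in which each other node $w$ is the XOR of its parents $u,v$. Deleting edges from this polytree does lose a logarithmic factor. But edges may also be reversed. Since
$$H(X_u\mid X_w)=H(X_v\mid X_w)=H(X_u)+H(X_v)-H(X_w),$$
the cost of the reversed tree telescopes to at most $2\,\mathrm{OPT}$.

### Method

We adapt the approach that Ismaili Alaoui, Nakajima, Namrata and Wild [INNW26] developed for graph compression. They show that a spanning tree algorithm nearly minimizes an entropy objective. Their key step is to *freeze the code lengths*. This makes entropy linear, at an error of $1/\ln2$ per unit of mass extracted, however large the total mass is.

Here we freeze the code of the unknown optimal polytree and extract from each variable its non-default values (Lemma 6 and §4.2). An error proportional to the extracted mass is what removes the dependence on $n$ and $L$. The binary case uses a frozen product code.

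Our hardness proof starts from the regular gap version of exact cover isolated in [INNW26]. As in that paper, the edge budget of a forest forces a near-exact cover. We then amplify the constant gap by a product construction. Charging to subtree costs follows [Das99].

## 2. Reversing the edges

Fix a polytree $G$. Write $c_v=H(X_v\mid X_{\mathrm{pa}(v)})$ and $C=\sum_vc_v$. Root each component arbitrarily, and let $\mathrm{up}(v)$ be the neighbour of $v$ towards the root.

Call $v$ *falling* if $\mathrm{up}(v)$ is a parent of $v$, and *rising* otherwise. Roots are rising. Put $B(w)=\mathrm{pa}(w)\setminus\{\mathrm{up}(w)\}$. The sets $B(w)$ partition the rising non-root vertices. Call $u$ *inner* if $u\in B(w)$ for a rising $w$.

Define
$$\lambda_w=c_w+\sum_{u\in B(w)}H(X_u)-\mathbf 1[w\text{ rising}]\,H(X_w).$$
The sum telescopes:
$$\sum_w\lambda_w+\sum_{v\text{ root}}H(X_v)=C.\tag{1}$$
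For rising $w$ we have $B(w)=\mathrm{pa}(w)$, so
$$H(X_{B(w)}\mid X_w)=H(X_{B(w)})+c_w-H(X_w)\le\lambda_w.\tag{2}$$
In particular, every $\lambda_w$ is nonnegative.

**Lemma 3.** Suppose $a\ge2$ and
$$\sum_{u\text{ inner}}H(X_u\mid X_{\mathrm{up}(u)})\le a\sum_{w\text{ rising}}\lambda_w+bC.$$
Then $\mathrm{CL}\le(a+b)C$.

*Proof.* Orient every edge away from its root. This gives a branching. For falling $w$, both $H(X_w\mid X_{\mathrm{up}(w)})$ and $\sum_{u\in B(w)}H(X_u\mid X_w)$ are at most $c_w+\sum_{u\in B(w)}H(X_u)=\lambda_w$. Every remaining vertex is inner or a root. Now apply (1). ∎

By (2), each inner $u$ satisfies $H(X_u\mid X_{\mathrm{up}(u)})\le\lambda_{\mathrm{up}(u)}$. Taking $a=k$ and $b=0$ proves Theorem 1(b).

## 3. Binary variables

The following inequality gives Lemma 3 with $a=2$ and $b=0$, and hence Theorem 1(a).

**Lemma 4.** For arbitrary binary random variables $Y=(Y_1,\dots,Y_k)$ and $W$,
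$$\sum_iH(Y_i\mid W)\le2\Big(\sum_iH(Y_i)+H(W\mid Y)-H(W)\Big).$$

*Proof.* Discard constant $Y_i$. By the calculation in (2), we may assume $k\ge2$. Relabel so that the odds $a_i=\Pr[Y_i=1]/\Pr[Y_i=0]$ lie in $(0,1]$ and $a:=a_1$ is the largest. Put
$$b=\prod_{i\ge2}(1+a_i)-1,\qquad F(z)=\prod_{i\ge2}(1+a_i^2z).$$
Then $F$ is convex on $z\ge0$, and
$$F(1)\le1+ab,\qquad F(z)\le1+b^2z\quad\text{for }0\le z\le1/(ab).\tag{3}$$
The first bound follows by expanding $\prod_{i\ge2}(1+aa_i)$. For the second, merge factors one at a time using $(1+y^2z)(1+a_i^2z)\le1+(y+a_i)^2z$. Here $y\le b$ is a partial sum of $a_2,a_3,\dots$, and the inequality holds because $ya_iz\le1$.

For $s=(s_0,s_1)\in[0,1]^2$, call $(\rho_0,\rho_1,z)$ *feasible* if $z\ge1$ and $\rho_i\ge\max(s_i^2,1/z)$ for $i=0,1$. Its *value* is $\sqrt{(\rho_0+a^2\rho_1)F(z)}$. Let $\Phi(s)$ be the infimum of the values of feasible triples. It is nondecreasing in each coordinate.

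*Step 1: $\Phi$ is convex.* Take triples $(\rho^j_0,\rho^j_1,z_j)$ feasible for points $s^j$, and convex weights $p_j$. Set
$$A_j=\rho_0^j+a^2\rho_1^j,\qquad e_j=\sqrt{A_j/F(z_j)},\qquad \bar e=\sum_jp_je_j,$$
$$\rho_i=\bar e\sum_jp_j\rho_i^j/e_j,\qquad z=\sum_jp_je_jz_j/\bar e.$$
Then $z\ge1$. Cauchy–Schwarz gives $\rho_i\ge(\sum_jp_js_i^j)^2$ and $\rho_iz\ge1$, so the new triple is feasible for $\sum_jp_js^j$. By convexity of $F$, its squared value is at most
$$\Big(\sum_jp_jA_j/e_j\Big)\Big(\sum_jp_je_jF(z_j)\Big)=\Big(\sum_jp_j\sqrt{A_jF(z_j)}\Big)^2.$$

*Step 2: for all $s$,*
$$\Phi(s_0,s_1)+\Phi(1-s_0,1-s_1)\le(1+a)(1+b).\tag{4}$$
The triple $(1,1,1)$ gives $\Phi(1,1)\le\sqrt{(1+a^2)(1+ab)}$, which is at most $1+ab$ when $b\ge a$. If $b\ge1$, then $2(1+ab)\le(1+a)(1+b)$, and (4) follows by monotonicity.

Let $b<1$. By convexity it suffices to check the corners. Using (3):

- The triple $(ab,1,1/(ab))$ gives $\Phi(0,1)\le a+b$.
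- We have $\Phi(1,0)\le1+ab$. For $b\ge a$ use monotonicity, and for $b<a$ use $(1,b/a,a/b)$.
- The triple $(ab,ab,1/(ab))$ gives $\Phi(0,0)\le\sqrt{(1+a^2)b\cdot(a+b)}$.

The first two bounds sum to $(1+a)(1+b)$. By AM–GM,
$$\Phi(0,0)+\Phi(1,1)\le(1+b)\Big(1+\frac{a+a^2}2\Big)\le(1+a)(1+b).$$

*Step 3: coding.* Let $Q(y)=\prod_ia_i^{y_i}/((1+a)(1+b))$ be the product of the marginals of $Y$. Let $K(w\mid y)=\Pr[W=w\mid Y=y]$, chosen as an arbitrary distribution when $y$ has probability zero.

For each $w\in\{0,1\}$, choose a triple feasible for $s_i=K(w\mid i,0,\dots,0)$, and define
$$R_w(y)=\rho_{y_1}\,z^{\,y_2+\dots+y_k}\,Q(y)^2.$$
Feasibility gives $R_w(y)\ge(K(w\mid y)Q(y))^2$ for every $y$. Indeed, if $y_2=\dots=y_k=0$ this is $\rho_i\ge s_i^2$. Otherwise it follows from $\rho_iz\ge1$ and $z\ge1$.

The total mass of $R_w$ is $r_w^2$, where $r_w$ is the value of the triple divided by $(1+a)(1+b)$. By (4), we can arrange $r_0+r_1\le1+\varepsilon$. Since $R_w/r_w^2$ is a product distribution, Gibbs' inequality gives
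$$\sum_iH(Y_i\mid W)\le\mathbb E\log\frac{r_W^2}{R_W(Y)}\le2\,\mathbb E\log r_W+2H(W\mid Y)+2\sum_iH(Y_i).$$
It also gives $\mathbb E\log r_W\le-H(W)+\log(1+\varepsilon)$. Let $\varepsilon\to0$. ∎

## 4. General alphabets

For rising $u$, let $T(u)$ consist of $u$ and its ancestors in $G$. All of these are rising. Any two such sets are nested or disjoint. By the chain rule,
$$H(X_u)\le S_u:=\sum_{v\in T(u)}c_v.$$

### 4.1 The bounds in $n$ and $U/L$

Give the rising vertices nonnegative weights of total $\sigma$, and let $\sigma_u$ be the weight of $T(u)$. For each rising $w$, rank $B(w)$ by decreasing $\sigma_u$. An inner vertex is *$t$-light* if it is not among the first $t$ in its ranking. Such a vertex satisfies
$$\sigma_{\mathrm{up}(u)}\ge(t+1)\sigma_u.\tag{5}$$

**Lemma 5.** Let $t\ge1$ and $0<\alpha\le\beta$.

1. At most $\sigma/\beta$ of the $t$-light vertices have $\sigma_u\ge\beta$.
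2. The sum of $\min(\sigma_u,\beta)$ over $t$-light $u$ with $\sigma_u\ge\alpha$ is at most $(2+\log_{t+1}(\beta/\alpha))\,\sigma$.

*Proof.* For part 1, start at such a vertex $u$ and step repeatedly to the first-ranked parent, as long as that parent's subtree has weight at least $\beta$. The walk ends at a vertex $z$ whose set $T(z)$ is minimal among those of weight at least $\beta$. These minimal sets are disjoint, so there are at most $\sigma/\beta$ of them. The vertex $u$ is recovered as the first $t$-light vertex on the path from $z$ to the root.

For part 2, the vertices with $\sigma_u\ge\beta$ contribute at most $\sigma$, by part 1. By (5), each $z$ lies in $T(u)$ for at most $1+\log_{t+1}(\beta/\alpha)$ of the other vertices $u$ in the sum. ∎

By (2), the inner vertices that are not $t$-light contribute at most $t\sum_{w\text{ rising}}\lambda_w$ in Lemma 3. Each $t$-light vertex contributes at most $\min(S_u,U)$.

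With unit weights, (5) shows that each $z$ lies in $T(u)$ for at most $\log_{t+1}n$ of the $t$-light vertices. So we may take $b=\log_{t+1}n$. With weights $c_v$, Lemma 5 with $\alpha=L$ and $\beta=U$ gives $b=2+\log_{t+1}(U/L)$. This proves the first two bounds of Theorem 1(c).

### 4.2 The bound in $q$

We use the linearization of [INNW26, Lemma 2.1 and Theorem 1.1] in the following form.

**Lemma 6.** Let $Z$ take values in $\Sigma\cup\{\bot\}$, and let $\nu:\Sigma\to[0,\infty)$. Then
$$H(Z)\le\mathbb E\Big[\mathbf 1[Z\ne\bot]\log\frac1{\nu(Z)}\Big]+\frac1{\ln2}\sum_{a\in\Sigma}\nu(a).$$

*Proof.* Let $p_a=\Pr[Z=a]$ and $p=\sum_{a\in\Sigma}p_a$. The inequality $\ln x\le x-1$ gives
$$(1-p)\ln\frac1{1-p}\le p,\qquad\sum_ap_a\ln\frac{\nu(a)}{p_a}\le\sum_a\nu(a)-p.$$
Add the two. ∎

**The frozen code.** Let $P$ be the law of $X$, with conditional distributions on null events chosen arbitrarily. For an outcome $x$ of positive probability, put
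$$c_v(x)=-\log P(x_v\mid x_{\mathrm{pa}(v)}),\qquad S_u(x)=\sum_{v\in T(u)}c_v(x).$$
Their expectations are $c_v$ and $S_u$.

Let $Q_u$ be the marginal at $u$ of the distribution $\prod_vP(x_v\mid x_{\mathrm{pa}(v)})$, and set $\iota_u(a)=-\log Q_u(a)$. Since $T(u)$ is closed under taking parents,
$$\iota_u(x_u)\le S_u(x).\tag{6}$$

**Defaults.** In topological order, give each rising $v$ a default value $o_v$ that maximizes $P(\cdot\mid o_{\mathrm{pa}(v)})$. In an outcome $x$, call $v$ *active* if $x_v\ne o_v$. An active vertex with no active parent is an *origin*.

Every active $u$ has an origin in $T(u)$. Every origin $z$ has $c_z(x)\ge1$, because a non-default value has conditional probability at most $\frac12$. Hence $\Pr[z\text{ is an origin}]\le c_z$, and $T(u)$ contains an active vertex with probability at most $S_u$.

Call $u$ *small* if $S_u\le\frac12$. The parents of a small $z$ are all inactive with probability at least $\frac12$. So whenever a small $z$ is an origin,
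$$c_z(x)\ge\max\Big\{1,\ \log\frac1{2c_z}\Big\}.\tag{7}$$

Call a vertex *light* if it is 1-light for the weights $c_v$. Put $\pi_u=\min(1,2S_u)^2$. We claim
$$\sum_{u\text{ light}}\Pr[u\text{ active}]\le4C,\qquad\sum_{u\text{ light}}\pi_u\le6C.\tag{8}$$
By Lemma 5, at most $2C$ light vertices are not small. They contribute at most $2C$ to each sum.

Now fix $z$ and consider the small light $u$ with $z\in T(u)$. Their values $S_u$ lie in $[c_z,\frac12]$ and at least double from one to the next. If $z$ is an origin, (7) shows that there are at most $2c_z(x)$ of them. Summing over origins and taking expectations proves the first bound. These values $S_u$ also sum to at most 1, so $\sum_{u\text{ small, light}}4S_u^2\le4\sum_zc_z\le4C$. This proves the second.

**Splitting the active vertices.** For each rising $w$, consider the active light members of $B(w)$. Call the $t$ of them with largest $\iota_u(x_u)$ *selected*, breaking ties in a fixed order. If there are fewer than $t$, select all. Call the others *surplus*.

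Let $Y_u=X_u$ if $u$ is selected, and $Y_u=\bot$ otherwise. Define $Z_u$ in the same way for surplus vertices. For light $u$, the pair $(Y_u,Z_u)$ determines $X_u$, so
$$H(X_u\mid X_w)\le H(Y_u\mid X_w)+H(Z_u).$$

*Selected vertices.* Apply Lemma 6 conditionally on $X_w$, with $\nu$ the conditional law of $Y_u$ off $\bot$. Since $Y_u$ is a function of $X_{B(w)}$, its code length is at most $-\log P(X_{B(w)}\mid X_w)$. At most $t$ members of $B(w)$ are selected in any outcome. Thus (2) and (8) give
$$\sum_{u\text{ light}}H(Y_u\mid X_{\mathrm{up}(u)})\le t\sum_{w\text{ rising}}\lambda_w+\frac{4C}{\ln2}.\tag{9}$$

*Surplus vertices.* Apply Lemma 6 with $\nu(a)=\frac12\pi_u\max(Q_u(a),1/q)$, whose total mass is at most $\pi_u$. By (8),
$$\sum_{u\text{ light}}H(Z_u)\le\frac{6C}{\ln2}+\mathbb E\sum_{u\text{ surplus}}\Big(1+\log\frac1{\pi_u}+\min(\iota_u(X_u),\log q)\Big).\tag{10}$$

Fix an outcome $x$. From a surplus $u$, step repeatedly to an active non-surplus parent until an origin $z$ is reached. This is possible because a vertex with a surplus parent also has a selected one. The map $u\mapsto z$ is injective, since $u$ is the first surplus vertex on the path from $z$ to the root. Moreover $1+\log(1/\pi_u)\le3c_z(x)$. For small $u$ this follows from (7) and $c_z\le S_u$, and otherwise $\pi_u=1$. So the first two terms in the expectation contribute at most $3C$.

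For the last term, use the weights $c_v(x)$. The surplus vertices in $B(w)$ are obtained by omitting the $t$ active light vertices with largest $\iota_u$. If we instead omit those among the first $t$ in the ranking by $S_u(x)$, the sum cannot decrease. The vertices that then remain are $t$-light and have $S_u(x)\ge1$. By (6) and Lemma 5, the last term contributes at most $(2+\log_{t+1}\log q)C$ in expectation.

Finally, each $B(w)$ with $w$ rising has at most one non-light member, and it costs at most $\lambda_w$. So (9) and (10) give Lemma 3 with
$$a=t+1,\qquad b=\frac{10}{\ln2}+5+\log_{t+1}\log q<20+\log_{t+1}\log q.$$
This proves Theorem 1(c). Taking $t=\lceil\log x/(\log\log x)^2\rceil$ gives the upper bound $(1+o(1))\Lambda(x)$ for each parameter.

## 5. Tightness of Theorem 1

**Binary variables.** Choose a uniformly random leaf of a complete binary tree of depth $D$. Let $X_v=1$ if that leaf lies in the subtree of $v$, and $X_v=0$ otherwise. Orienting all edges towards the root gives $\mathrm{OPT}\le2^Dh(2^{-D})\le D+\log e$, where $h$ is binary entropy.

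Let $v$ have depth $j\ge4$, put $p=2^{-j}$, and let $u\ne v$. We check that $H(X_v\mid X_u)\ge2p$.

- If $u$ is in the subtree of $v$, the event $\{X_v=1,X_u=0\}$ has probability at least $p/2$, and conditional probability at most $p$ given $X_u=0$. It contributes at least $pj/2\ge2p$.
- Otherwise $\{X_v=1\}$ lies inside a value class of $X_u$ of probability $\mu\ge2p$. This class contributes $\mu h(p/\mu)\ge2p$.

Each depth $j\ge4$ therefore costs any branching at least 2. So $\mathrm{CL}\ge2(D-3)$, and the ratio tends to 2.

**The parity tree.** Fix $t\ge2$ and $D$. Let $z\in\mathbb F_2^{[t]^D}$ be uniform, and let $W_0\subset\mathbb F_2^t$ be the subspace of vectors with coordinate sum zero. For $0\le\ell\le D$ and $\chi_{\ell+1},\dots,\chi_D\in[t]$, create a node of *level* $\ell$ with subspace
$$W_0^{\otimes\ell}\otimes e_{\chi_{\ell+1}}\otimes\dots\otimes e_{\chi_D}.$$
Its variable lists the inner products of $z$ with a basis of this subspace, and has entropy $(t-1)^\ell$. Two properties hold.

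- **(P1)** A node of level $\ell\ge1$ is a function of the $t$ nodes of level $\ell-1$ obtained by choosing $\chi_\ell$.
- **(P2)** Any two distinct nodes are independent.

Property (P1) holds because $W_0\subset\mathbb F_2^t$. For (P2), we show that the two subspaces intersect trivially. Their supports in $[t]^D$ are disjoint or nested. In the nested case, let $\ell$ be the higher level. Vectors of the higher subspace sum to zero along coordinate $\ell$, while vectors of the lower one are supported on a single value of that coordinate. Only zero does both.

By (P1), $\mathrm{OPT}_t\le t^D$. By (P2), $\mathrm{CL}=t^D\sum_{\ell=0}^D(1-1/t)^\ell$. Taking $t=k$ and $D\to\infty$ shows that Theorem 1(b) is tight.

Taking $t=D\lceil\log D\rceil$ gives ratio at least $(1-o(1))D$. Here $\log n$, $\log(U/L)$ and $\log\log q$ all equal $(1+o(1))D\log D$. This completes the proof of Theorem 1. ∎

## 6. Hardness

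We use one external result.

**Theorem 7** ([GT05], with regularity made explicit in [INNW26, Theorem 3.2]). There are constants $r,\kappa\ge2$ for which the following is NP-hard. The input is a family $(E_a)_{a\in I}$ of $r$-subsets of a set $\Omega$, with each element in exactly $\kappa$ sets. Distinguish:

- **Yes:** some subfamily covers every element exactly once.
- **No:** every subfamily covers fewer than $|\Omega|/2$ elements exactly once.

Delete repeated sets, which preserves both cases. Each $\omega\in\Omega$ then lies in $\kappa_\omega$ sets, with $1\le\kappa_\omega\le\kappa$. Assume $|\Omega|\ge2r$.

### 6.1 Two tiling problems

A *tiling system* consists of a ground set $\Xi$, a family $\mathcal A$ of *tiles* of size $s$, and a family $\mathcal R$ of *regions* of size $gs$, with $|\mathcal A|=g|\mathcal R|$. It is *$\eta$-separated* if any two distinct tiles, and any two distinct regions, share at most a $1-\eta$ fraction of their points. It is *perfect* if $\mathcal A$ can be partitioned into families $\mathcal P_R$, one per region, such that $\mathcal P_R$ partitions $R$.

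The constructions below are in the spirit of edge-partition and allocation reductions [Hol81, KLMM08].

**Lemma 8.** There are constants $\eta,\gamma\in(0,1)$ and two polynomial-time reductions from Theorem 7 to $\eta$-separated tiling systems. Both map Yes instances to perfect systems.

- **(A)** In the first, No instances satisfy $\|\mathbf 1_R-\sum_{A\in\mathcal P}\mathbf 1_A\|_1\ge\gamma|R|$ for every region $R$ and every multiset $\mathcal P$ of tiles.
- **(B)** In the second, $g$ is a constant. No instances satisfy $\sum_R|R\setminus\bigcup\mathcal P_R|\ge\gamma\sum_R|R|$ for all pairwise disjoint subfamilies $\mathcal P_R\subseteq\mathcal A$.

*Proof of (A).* Begin with the ground set $\Omega\times[r]$. The tiles are the sets $E_a\times\{i\}$ and $\{\omega\}\times[r]$, all of size $r$. The *preliminary regions* are the sets $\Omega\times\{i\}$ and $E_a\times[r]$. Tiles and preliminary regions have the same total size, $r|\Omega|+r^2|I|$. Two distinct tiles, or two distinct preliminary regions, share at most a $1-1/r$ fraction of either.

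Given an exact cover $J$, tile $\Omega\times\{i\}$ with the sets $E_a\times\{i\}$ for $a\in J$. Tile $E_a\times[r]$ with the sets $\{\omega\}\times[r]$ if $a\in J$, and with the sets $E_a\times\{i\}$ otherwise. This uses every tile once.

To equalize region sizes, index the preliminary regions as $R^b$ for $b\in\mathbb Z_p$, where $p=r+|I|$. Take $p$ disjoint copies of the ground set and of the tiles. The regions are
$$R_j=\bigcup_b\,\{j+b\}\times R^b\qquad(j\in\mathbb Z_p).$$
Distinct regions meet each copy in distinct preliminary regions. So the system is $(1/r)$-separated, and it is perfect in the Yes case.

In the No case, consider one of the $r$ copies in which $R_j$ has the form $\Omega\times\{i\}$. Removing a tile not of the form $E_a\times\{i\}$ does not increase the $\ell_1$ distance, because at least half of that tile lies outside the region. The remaining tiles cover fewer than half of the region's points exactly once. The total distance is therefore at least $r|\Omega|/2\ge|R_j|/(2\kappa+2)$.

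*Proof of (B).* Let $\Gamma=[r]\times\{0,1\}^{\kappa-1}$, with points $y=(y_0,\dots,y_{\kappa-1})$. Let $\Xi=\Omega\times\mathbb Z_4\times\Gamma$. For $a\in I$, $\omega\in\Omega$ and $i\in\mathbb Z_4$, define:

- regions $R_{a,i}=E_a\times\{i,i+1\}\times\Gamma$;
- *set tiles* $E_a\times\{i\}\times\{y:y_0=b\}$, for $b\in[r]$;
- *element tiles* $\{\omega\}\times\{i,i+1\}\times\{y:y_j=b\}$, for $b\in\{0,1\}$, where $j=1$ if $i$ is even and $1\le j\le\kappa_\omega-1$ if $i$ is odd.

Here $s=|\Gamma|$ and $g=2r$. There are $4|I|$ regions and $8r|I|$ tiles. They are distinct sets of constant size, which gives a constant separation.

Suppose $J$ is an exact cover. For $a\in J$, the two regions with odd $i$ take the set tiles of $a$, and the two with even $i$ take element tiles. For $a\notin J$, exchange the roles of odd and even. The $\kappa_\omega-1$ sets outside $J$ that contain $\omega$ use different indices $j$. So the system is perfect.

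In the No case, we may assume every tile is assigned to some region. Let $\Delta=\sum_R|R\setminus\bigcup\mathcal P_R|$. Since tiles and regions have equal total size, also
$$\Delta=\sum_R\Big(s|\mathcal P_R|-\big|R\cap\textstyle\bigcup\mathcal P_R\big|\Big).$$
Call $R$ *good* if $\mathcal P_R$ partitions it, and *bad* otherwise. A bad region contributes at least 1 to one of these two sums, so at most $2\Delta$ regions are bad. Good regions hold exactly $g$ tiles each, so bad regions hold at most $2g\Delta$ tiles in total.

Inside $R_{a,0}$, every set tile meets every element tile. So a good $R_{a,0}$ that uses an element tile uses all $2r$ element tiles it contains. Let $J$ be the set of such $a$. The sets $E_a$ with $a\in J$ are pairwise disjoint, so they miss more than $|\Omega|/2$ elements. For each missed $\omega$, the element tiles with $i=0$ are assigned to bad regions.

Hence $2g\Delta\ge|\Omega|/2$. Since $\sum_R|R|\le8\kappa|\Gamma||\Omega|$, this proves (B). Take $\eta$ and $\gamma$ small enough for both constructions. ∎

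### 6.2 Amplification

Fix a constant $0<\delta\le\eta\gamma/16$ with $1/\delta$ an integer. Take a tiling system from Lemma 8, and integers $D\ge1$ and $t\ge D/\delta$. We place a tiling problem at every level of the parity tree.

**Vertices.** A vertex of level $\ell\in\{0,\dots,D\}$ is a box in $(\Xi\times[t])^D$ of the form
$$v=\prod_{j\le\ell}(R_j\times[t])\times\prod_{j>\ell}(A_j\times\{\chi_j\}),$$
with $R_j\in\mathcal R$, $A_j\in\mathcal A$ and $\chi_j\in[t]$. Its size is $|v|=s^D(gt)^\ell$. Every level has total size $M_0=(st|\mathcal A|)^D$. Put $M=(D+1)M_0$.

**Distribution.** Let $\beta=\lceil D\log|\Xi|\rceil+2$. Draw a uniform $\xi\in\Xi^D$ and, independently, $\beta$ independent copies of the parity tree. If
$$\xi\in R_1\times\dots\times R_\ell\times A_{\ell+1}\times\dots\times A_D,$$
then $X_v$ lists the $\beta$ values of the parity node $(\ell;\chi_{\ell+1},\dots,\chi_D)$. Otherwise $X_v=\bot$. This distribution is a table with
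$$N=|\Xi|^D\,2^{\beta t^D}\tag{11}$$
rows.

Measure entropy in units of $\beta/|\Xi|^D$ bits. Then
$$(1-\delta)|v|\le H(X_v\mid\xi)=(1-1/t)^\ell|v|\le|v|.\tag{12}$$

**Lemma 9.** In the Yes case, some polytree of in-degree $gt$ has cost at most $2M_0$. In the No case:

- with system (A), every polytree has cost at least $4\delta M$;
- with system (B), every polytree of in-degree at most $2gt$ has cost at least $4\delta M$.

*Proof. Yes case.* Give a vertex of level $\ell\ge1$ the parents obtained by replacing its factor $R_\ell\times[t]$ with $A\times\{\chi\}$, for $A\in\mathcal P_{R_\ell}$ and $\chi\in[t]$. Each vertex below level $D$ has exactly one child, on the next level. So this is a polytree.

If a vertex equals $\bot$, so do all its parents. Otherwise exactly one parent for each $\chi$ differs from $\bot$. By (P1), every vertex above level 0 is therefore a function of its parents.

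A vertex $v$ of level 0 has entropy $h(p)+p\beta$ bits, where $p=(s/|\Xi|)^D$. Since $h(p)\le p\log(e/p)\le p\beta$, this is at most $2|v|$ units. The total is at most $2M_0$.

*No case: common estimates.* Fix a polytree and root its components. Put $\operatorname{gain}(w)=I(X_w;X_{\mathrm{pa}(w)}\mid\xi)$. Conditioning on $\xi$ and using (12),
$$\operatorname{cost}\ge(1-\delta)M-\sum_w\operatorname{gain}(w).\tag{13}$$

Give an edge $uw$ the *load* $\min(|u|,|w|)$, and let $\operatorname{load}(w)$ be the total load of the edges entering $w$. Charging each edge to its endpoint farther from the root gives
$$\sum_w\operatorname{load}(w)\le M.\tag{14}$$

Given $\xi$, the variable $X_v$ depends only on the coordinates $z_\chi$ with $(\xi,\chi)\in v$, and these coordinates are independent. So for any vertex set $P$,
$$I(X_w;X_P\mid\xi)\le\Big|w\cap\bigcup_{u\in P}u\Big|.\tag{15}$$

Call $w$ *clean* if all its parents have lower level. Suppose instead that $w$ has a parent $u$ of equal or higher level. If $u$ and $w$ use different parity nodes, they are independent given $\xi$, by (P2). Otherwise they are distinct boxes of the same level, and $|u\cap w|\le(1-\eta)|w|$ by separation. In both cases $I(X_w;X_u\mid\xi)\le(1-\eta)|w|$. By the chain rule, each further parent adds at most the load of its edge. Hence
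$$\operatorname{gain}(w)\le\min\{|w|,\ \operatorname{load}(w)-\eta|w|\}\qquad\text{for unclean }w.\tag{16}$$

*System (A).* Let $w$ be clean of level $\ell\ge1$. Consider the lines in $(\Xi\times[t])^D$ along which only $\xi_\ell$ varies. On each line meeting $w$, the box $w$ restricts to a region, and each parent restricts to a tile or to the empty set. Summing (A) over these lines gives
$$\gamma|w|\le\Big\|\mathbf 1_w-\sum_{u\in\mathrm{pa}(w)}\mathbf 1_u\Big\|_1=|w|+\operatorname{load}(w)-2\Big|w\cap\bigcup_{u\in\mathrm{pa}(w)}u\Big|.$$
Clean vertices of level 0 have no parents. So (15) and (16) show that every $w$ satisfies
$$\operatorname{gain}(w)\le\tfrac12\big(\operatorname{load}(w)+(1-\eta\gamma)|w|\big).$$
By (13) and (14), the cost is at least $(\eta\gamma/2-\delta)M\ge4\delta M$.

*System (B).* Split the parents of a clean $w$ of level $\ell\ge1$ into three classes.

- *Negligible* parents are those of level at most $\ell-2$, together with $\mathrm{up}(w)$ if it is a parent. By the in-degree bound, their total size is at most $3|w|/(gt)\le3\delta|w|$.
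- *Aligned* parents are the remaining ones that agree with $w$ in every factor except the $\ell$-th.
- *Skew* parents are the rest. By separation, each satisfies $|u\cap w|\le(1-\eta)|u|\le|u|/(1+\eta)$.

Let $Y$ be the sum, over clean $w$, of the number of points of $w$ covered by its aligned parents. A vertex $u$ can be an aligned parent only of $\mathrm{up}(u)$. So if we fix $\ell$, the other $D-1$ factors, and $\chi_\ell$, the aligned edges assign each tile to at most one region. Summing (B) over these choices gives $Y\le(1-\gamma)M$.

Aligned edges have total load at least $Y$, so all other edges have total load at most $M-Y$. For unclean $w$, (16) implies $\operatorname{gain}(w)\le\operatorname{load}(w)/(1+\eta)$. Using (15) for clean vertices,
$$\sum_w\operatorname{gain}(w)\le Y+\frac{M-Y}{1+\eta}+3\delta M\le\Big(1-\frac{\eta\gamma}2+3\delta\Big)M.$$
By (13), the cost is at least $(\eta\gamma/2-4\delta)M\ge4\delta M$. ∎

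### 6.3 Proof of Theorem 2

By Lemma 9, an approximation within $2\delta D$ decides the problem of Theorem 7. Let $m$ be the size of that instance.

**(a)** Use system (B), with $t=\lfloor k/g\rfloor$ and $D=\lfloor\delta t\rfloor$. For large $k$ we have $gt\le k\le2gt$ and $D=\Omega(k)$. For fixed $k$, the table has polynomial size by (11).

**(b)** Use system (A), with any constant $D$ and $t=D/\delta$.

**(c)** Use system (A), with $D=\lfloor\log\log m/\log\log\log m\rfloor$ and $t=D/\delta$. Then $t^D\le(\log m)^{1+o(1)}$. By (11), $\log q\le\log N\le\log^3m$ for large $m$. So the reduction takes quasipolynomial time, and both $\Lambda(\log q)$ and $\Lambda(\log N)$ are $O(D)$.

**(d)** Use system (A), with $D=\lceil m^\varepsilon\rceil$ and $t=D/\delta$. Then $2^D\le n\le2^{O(D\log m)}$, so $\Lambda(n)=O(D/\varepsilon)$.

The entropy oracle can be simulated in time $2^{O(D\log m)}$. Indeed, a set of variables determines its own pattern of $\bot$ symbols. Given that pattern, its entropy is $\beta$ times the rank of an explicit binary matrix with $t^D$ columns. The distribution of patterns is found by enumerating $\xi$.

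An $o(\Lambda(n))$-approximation would therefore solve an NP-hard problem in time $2^{O(m^\varepsilon\log m)}$ for every $\varepsilon>0$. ∎

## 7. What remains open

Theorem 2 matches Theorem 1 only up to constant factors. In particular, it does not decide whether some polynomial-time algorithm beats the factor 2 for binary data or for PT(2).
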